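\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Exact Equilibrium Selection in Information Elicitation\\ without Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the signal--prediction model of peer prediction, each of $n$ agents reports one of $m$ signals and forecasts a peer's report, and the mechanism does not know the common prior. Kong and Schoenebeck showed that truth-telling cannot always beat the equilibria in which everyone relabels the signals in the same way. They asked whether it can strictly beat all the others. Their mechanism achieves this among symmetric equilibria, and in general only up to an error of $O(m/\sqrt n)$.

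We settle the question. For symmetric, non-zero, informative priors, such a mechanism exists if and only if $n\ge3$. Our mechanism has one round and bounded Lipschitz payments. Every equilibrium other than a common relabeling loses an average payment bounded away from zero, uniformly in $n$, and for $n\ge4$ every single agent loses. For two agents and $m\ge4$, no continuous mechanism works even with conditionally i.i.d.\ signals, although a discontinuous one does. We also give a one-round, three-agent mechanism for asymmetric priors that asks only for first-order predictions.
\end{abstract}

\section{Introduction}

Surveys, reviews and ratings collect information that usually cannot be checked. Peer prediction~\cite{MRZ} pays for such information by comparing the reports of different agents. The Bayesian Truth Serum (BTS)~\cite{Prelec} and its successors do so without knowing the prior: each agent reports her signal together with a prediction of what others will report.

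Making truth-telling an equilibrium is only part of the task, since agents may prefer another equilibrium that pays better. Kong and Schoenebeck~\cite{KS} showed that one obstruction is unavoidable. A mechanism that does not know the prior cannot detect that all agents have applied the same permutation to the signals. They called truth-telling \emph{quasi-focal} if it has strictly higher agent welfare than every equilibrium other than these permutation equilibria, and asked whether this can be achieved.

Their Disagreement Mechanism is not quasi-focal, and their main theorem gives three relaxations instead. Truth-telling beats all other \emph{symmetric} non-permutation equilibria. A symmetric equilibrium paying within $\gamma_1$ of truth-telling is $O(\gamma_1^{1/3})$-close to a permutation. Finally, an arbitrary equilibrium exceeds truth-telling by at most $O(m/\sqrt n)$ per agent, and one paying within that margin is $O((m^2/n)^{1/6})$-close to a permutation.

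\paragraph{Our Contributions}
\begin{enumerate}
\item We give the \emph{Common Target Mechanism}, which uses the same reports as~\cite{KS} and is quasi-focal for every $n\ge3$ and $m\ge2$ (Theorem~\ref{thm:main}). Moreover:
\begin{enumerate}
\item[a.] every non-permutation equilibrium, symmetric or not, pays on average at least $\gamma$ less per agent, where $\gamma>0$ depends on the prior but not on $n$;
\item[b.] for $n\ge4$, each individual agent is paid at least $\gamma$ less;
\item[c.] the ensemble and fine-grained assumptions of~\cite{KS} are not needed.
\end{enumerate}
\item We show that three agents are necessary (Theorem~\ref{thm:two}). Restoring the ensemble assumption does not help if payments are continuous and $m\ge4$. It does allow a two-agent mechanism with discontinuous payments.
\item We drop the symmetry of the prior. With three agents, each of whom predicts the other two, truth-telling strictly beats every equilibrium that is not a relabeling (Theorem~\ref{thm:het}).
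\end{enumerate}

\paragraph{High Level Techniques}
The Disagreement Mechanism rewards the divergence between two agents' predictions. Lying distorts the signals being predicted, so information monotonicity should make this divergence smaller. However, each agent predicts the population \emph{without herself}. Two agents therefore predict different things, and this causes the $O(m/\sqrt n)$ error. We make two agents predict the same third agent, their \emph{target}. Both predictions then pass through one channel, and monotonicity applies exactly.

This leaves equilibria in which a target and her predictors use different permutations. To penalize them we add an \emph{imitation test}. We score one agent's prediction against someone she was not asked to predict, and subtract the score of an agent who was asked. By the symmetry of the prior, the first agent can at best tie, and a tie forces the permutations to agree.

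\paragraph{Technical Contributions}
The lower bound for continuous two-agent mechanisms rests on a rigidity argument. Incentive constraints force the welfare of truth-telling, on three-signal priors, to be a sum of functions of single rows of the prior. Invariance under splitting signals then makes it constant. For asymmetric priors, we replace the usual rule that equal signals imply equal predictions by a Bayes-rule identity around a triangle of agents.

\subsection{Related Work}

BTS~\cite{Prelec} needs an infinite or very large population. Witkowski and Parkes~\cite{WP} and Radanovic and Faltings~\cite{RF} obtained truthfulness in small populations, without ranking all equilibria. Our local score is the divergence-based score of~\cite{RF}, which is also the Truthful Mechanism of~\cite{KS}. From~\cite{KS} we take three further ideas: rewarding diversity minus inconsistency, setting welfare through payments that the recipient cannot influence, and writing equilibrium predictions as weighted averages.

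The closest later work is Differential Peer Prediction, by Schoenebeck and Yu~\cite{SY}. It uses three agents in distinct roles, allows asymmetric priors, and makes truth-telling strictly better than all non-permutation equilibria. It also pays differences of scores against a target. Its protocol is richer than that of~\cite{KS}: an expert predicts the target both before and after seeing another agent's report. It uses unbounded logarithmic payments and a relevance condition on triples of signals, and each agent may use her own relabeling. It therefore does not answer the question of~\cite{KS}. Our mechanisms have one round and bounded payments, and ask for no prediction conditional on someone else's signal. The assumptions on the prior in~\cite{SY} and in our Theorem~\ref{thm:het} are different, and we do not claim to cover all the priors of~\cite{SY}. Prelec~\cite{Bilateral} studies a two-player variant of BTS; our lower bounds concern only the one-round format of Section~\ref{sec:prelim}.

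Mechanisms that ask each agent several similar questions~\cite{DG,SAFP,KS19,Aznag} can select equilibria with two agents and no predictions. They rely on repeated samples, which a single question does not provide.

\section{Preliminaries, Background, and Notation}\label{sec:prelim}

\subsection{Prior Definitions and Assumptions}

Agent $i\in\{1,\dots,n\}$ receives a signal $\sigma_i$ from a set $\Sigma$ of size $m\ge2$. Let $\Delta$ be the set of distributions on $\Sigma$, and let $e_x\in\Delta$ be the point mass at $x$.

A prior is \emph{symmetric} if the \emph{pair matrix} $Q(x,y)=\Pr[\sigma_i=x,\sigma_j=y]$ is the same for all ordered pairs $i\ne j$. In particular, $Q$ is a symmetric matrix. Write $q(x)=\sum_yQ(x,y)$ and $q_x=Q(x,\cdot)/q(x)$. The prior is \emph{non-zero} if all entries of $Q$ are positive, and \emph{informative} if $q_x\ne q_y$ whenever $x\ne y$. A prior with these three properties is an \emph{SNI prior}.

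The \emph{SNIFE priors} of~\cite{KS} satisfy two more assumptions. The \emph{fine-grained} assumption says that no two columns of $Q$ are proportional. Since $Q$ is symmetric, this is equivalent to being informative. The \emph{ensemble} assumption says that $Q$ is the pair matrix of a prior on $n$ agents for every $n\ge3$. It holds when signals are i.i.d.\ conditional on a hidden state.

\subsection{Game Setting and Equilibrium Concepts}

The agents simultaneously send reports $r_i=(a_i,p_i)\in\Sigma\times\Delta$. We call $a_i$ the \emph{label} and $p_i$ the \emph{prediction}. A mechanism is a list of payment functions $\nu_i(r_1,\dots,r_n)$ that do not depend on the prior.

A strategy maps each signal to a distribution over reports, and agents randomize independently. The \emph{signal strategy} of agent $i$ is the transition matrix $\theta_i(a,x)=\Pr[a_i=a\mid\sigma_i=x]$. Thus an agent $j\neq i$ with signal $x$ believes that $a_i$ has distribution $\theta_iq_x$.

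An \emph{equilibrium} is a Bayesian Nash equilibrium. It is \emph{strict} if every agent has a unique best report at every signal. The \emph{agent welfare} is the expected sum of the payments.

\subsection{Special Strategy Profiles and Design Goals}

We identify a permutation $\pi$ of $\Sigma$ with its matrix. In the \emph{permutation profile} of $\pi$, every agent with signal $x$ reports $(\pi x,\pi q_x)$. \emph{Truth-telling} is the case where $\pi$ is the identity.

\begin{definition}
A mechanism is \emph{quasi-focal} for a class of priors if, for every prior in the class, truth-telling is a strict equilibrium and every equilibrium that is not a permutation profile has strictly lower agent welfare than the permutation profiles.
\end{definition}

We will repeatedly use the following pigeonhole fact: a square transition matrix in which no row has two positive entries is a permutation.

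\subsection{$F$-divergence}

We use the triangular discrimination (see~\cite{Topsoe}),
\[
D(p,p')=\sum_z\frac{(p(z)-p'(z))^2}{p(z)+p'(z)}\in[0,2],\qquad 0/0:=0 .
\]
Unlike the Hellinger divergence used in~\cite{KS}, it is Lipschitz.

\begin{lemma}\label{lem:D}
(a) $D$ is $3$-Lipschitz in each argument for the $\ell_1$ norm.

(b) Let $p,p'$ be positive and let $\theta$ be a transition matrix. Then $D(\theta p,\theta p')\le D(p,p')$, with equality for permutations. The inequality is strict if some row of $\theta$ is positive at two signals $z,z'$ with $p(z)/p(z')\ne p'(z)/p'(z')$.
\end{lemma}
\begin{proof}
The derivative of $(u-v)^2/(u+v)$ in $u$ is $2t-t^2\in[-3,1]$, where $t=(u-v)/(u+v)$. This gives (a). For (b), Cauchy--Schwarz gives
\[
\big((\theta p)(a)-(\theta p')(a)\big)^2\le\big((\theta p)(a)+(\theta p')(a)\big)\sum_z\theta(a,z)\frac{(p(z)-p'(z))^2}{p(z)+p'(z)} .
\]
Equality requires $p(z)/p'(z)$ to be constant on $\{z:\theta(a,z)>0\}$. Divide by the first factor on the right and sum over the nonzero rows $a$.
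\end{proof}

Define
\[
\Div(\theta)=\sum_{x,y}Q(x,y)D(\theta q_x,\theta q_y),\qquad \Div^*=\Div(\mathrm{id}).
\]

\begin{corollary}\label{cor:div}
For an SNI prior, $\Div(\theta)\le\Div^*$, with equality if and only if $\theta$ is a permutation.
\end{corollary}
\begin{proof}
If $\theta$ is not a permutation, some row is positive at two signals $z\ne z'$. Columns $z$ and $z'$ of $Q$ are not proportional, so $q_x(z)/q_x(z')\ne q_y(z)/q_y(z')$ for some $x,y$. Apply Lemma~\ref{lem:D}(b).
\end{proof}

\subsection{Proper Scoring Rules}

The quadratic loss of agent $i$'s prediction on agent $j$'s label is $L_{ij}=\|p_i-e_{a_j}\|_2^2$. For any strategy profile and any $i\ne j$,
\begin{equation}\label{eq:loss}
\E L_{ij}=\Lambda_j+\E\|p_i-\theta_jq_{\sigma_i}\|_2^2,\qquad \Lambda_j=\sum_xq(x)\big(1-\|\theta_jq_x\|_2^2\big).
\end{equation}
Because the prior is symmetric, $\Lambda_j$ does not depend on $i$.

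\section{Impossibility with Two Agents or without Roles}

\begin{theorem}\label{thm:two}
Let $n=2$.
\begin{enumerate}
\item No mechanism is quasi-focal for SNI priors.
\item If $m\ge4$, no mechanism with continuous payments on $(\Sigma\times\Delta)^2$ is quasi-focal for SNIFE priors. This remains true if signals are conditionally i.i.d.\ and we only ask that truth-telling be an equilibrium that beats every symmetric equilibrium whose signal strategy is not a permutation.
\item There is a mechanism with bounded, discontinuous payments whose equilibria, for every SNIFE prior, are exactly the permutation profiles. They are strict and pay equally.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Part 1]
We adapt the cycling argument of~\cite{KS}. Let $\Sigma=\mathbb Z_m$ and $Q_k(x,y)\propto1+\one[x+y=k]$. Each $Q_k$ is an SNI prior; let $V_k$ be its truthful welfare.

Under $Q_k$, let agent 2 add $1$ to her signal, and let both agents then play truth-telling for $Q_{k+1}$. The modified signals have law $Q_{k+1}$, so this is an equilibrium with welfare $V_{k+1}$. The two signal strategies differ, so it is not a permutation profile. A quasi-focal mechanism would thus have $V_{k+1}<V_k$ for every $k\in\mathbb Z_m$, which is impossible.
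\end{proof}

Parts 2 and 3 are proved in the appendix. The mechanism in Part 3 removes unwanted equilibria by leaving agents without a best response, as integer games do~\cite{Maskin}, and it is open to the same objection~\cite{Jackson}. Its purpose is to show that Part 2 needs continuity.

Call a mechanism \emph{anonymous} if permuting the reports permutes the payments in the same way. The next result explains why our mechanism announces roles in advance.

\begin{proposition}
If $n\ge2m$, no anonymous mechanism is quasi-focal for SNI priors.
\end{proposition}
\begin{proof}
Fix a list $(x_1,\dots,x_n)$ containing each signal at least twice, with count vector $N$. Deal it to the agents in uniformly random order. Then $q_x=(N-e_x)/(n-1)$, so the prior is SNI.

Let agent $i$ ignore her signal and report $(x_i,q_{x_i})$. She faces the same multiset of reports as an agent with signal $x_i$ does under truth-telling. So if truth-telling is an equilibrium, this profile is one too, and it has the same welfare.
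\end{proof}

\section{The Common Target Mechanism}

We first treat $n\in\{3,4\}$. Each agent $i$ has a publicly known \emph{target} $t(i)$ and \emph{partner} $c(i)$:
\begin{itemize}
\item agents 1 and 2 have target 3, and the remaining agents have target 1;
\item agents 1 and 2 are each other's partners;
\item if $n=4$, agents 3 and 4 are each other's partners, and if $n=3$, then $c(3)=1$.
\end{itemize}

\subsection{Local Scores}

We measure the inconsistency of two reports in two ways:
\[
h_{ij}=\one[a_i=a_j]\,\|p_i-p_j\|_2^2,\qquad d_{ij}=\one[a_i=a_j]\,\|p_i-p_j\|_1 .
\]
Fix $\beta=1/8$. The \emph{local score} of agent $i$ is
\[
u_i=-L_{i,t(i)}-\beta h_{i,c(i)} .
\]

\subsection{Bonuses: Diversity and the Imitation Test}

Agent $i$ is paid $\nu_i=u_i+b_i$, where the bonus $b_i$ does not depend on $r_i$. For $n=3$,
\[
b_1=L_{23},\qquad b_2=L_{13}+2L_{31},\qquad b_3=D(p_1,p_2)-d_{12}-L_{21}.
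\]
The payments then sum to
\begin{equation}\label{eq:sum3}
D(p_1,p_2)-d_{12}+(L_{31}-L_{21})-2\beta h_{12}-\beta h_{13}.
\end{equation}
The first two terms reward consistent diversity between two predictions of agent 3. The term $L_{31}-L_{21}$ is the imitation test. For $n=4$,
\begin{align*}
b_1&=2L_{23}-L_{43}+D(p_3,p_4)-d_{34}, & b_3&=2L_{41}-L_{21}+D(p_1,p_2)-d_{12},\\
b_2&=2L_{13}-L_{43}+D(p_3,p_4)-d_{34}, & b_4&=2L_{31}-L_{21}+D(p_1,p_2)-d_{12}.
\end{align*}

For $n>4$, publicly divide the agents into four non-empty groups, one for each role. An agent in group $g$ receives the four-agent payment $\nu_g$, computed with her own report in role $g$ and averaged over all choices of one agent from each other group.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $n\ge3$ and $m\ge2$. The payments of the Common Target Mechanism lie in $[-7,7]$ and are Lipschitz in the predictions. For every SNI prior there is a $\gamma>0$, depending only on the pair matrix, such that:
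\begin{enumerate}
\item all permutation profiles, including truth-telling, are strict equilibria, and each agent has the same expected payment in all of them;
\item every other equilibrium has agent welfare at least $\gamma n$ below that of truth-telling;
\item if $n\ge4$, every other equilibrium pays each agent at least $\gamma$ less in expectation than truth-telling does.
\end{enumerate}
\end{theorem}

In particular, the mechanism is quasi-focal. The error terms in the main theorem of~\cite{KS} all become zero: no equilibrium beats truth-telling, and any equilibrium paying within less than $\gamma$ per agent of truth-telling \emph{is} a permutation profile. Together with Theorem~\ref{thm:two}(1), this gives the exact threshold.

\begin{corollary}
For every $m\ge2$ and $n\ge2$, a quasi-focal mechanism for SNI priors exists if and only if $n\ge3$.
\end{corollary}

\section{Showing Properties of Equilibrium}

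\subsection{Proof Outline for Main Theorem}

Until the last step, let $n\in\{3,4\}$. Let $\Phi$ be the agent welfare if $n=3$, and the expected payment of any one fixed agent if $n=4$. Every term in the payments involves just two reports. Hence best responses and $\Phi$ depend on the prior only through $Q$.

\begin{lemma}[Main Lemma]\label{lem:main}
In every equilibrium $\Phi\le\Div^*$, and equality holds only for permutation profiles.
\end{lemma}

We derive the theorem from this lemma by showing that permutation profiles are isolated among equilibria. Both steps use the following description of best responses, which adapts the equilibrium analysis of~\cite{KS}.

\begin{claim}\label{cl:br}
Fix the other agents' strategies, and let $t=t(i)$ and $c=c(i)$. For each signal $x$ and label $a$, agent $i$ has a unique best prediction $p$, and
\begin{equation}\label{eq:br}
p-\theta_tq_x=\beta\,\E\big[\one[a_c=a](p_c-p)\mid\sigma_i=x\big].
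\end{equation}
Consequently, in every equilibrium,
\begin{equation}\label{eq:dist}
\E\|p_i-\theta_tq_{\sigma_i}\|_1\le\beta\,\E d_{ic},\qquad
\E\|p_i-\theta_tq_{\sigma_i}\|_2^2\le\beta^2\,\E h_{ic}.
\end{equation}
\end{claim}
\begin{proof}
The bonus does not depend on her report, so she minimizes
\[
\|p-\theta_tq_x\|_2^2+\beta\,\E\big[\one[a_c=a]\|p-p_c\|_2^2\mid\sigma_i=x\big].
\]
This function is strictly convex. Its unconstrained minimizer solves~\eqref{eq:br}. That minimizer is a weighted average of $\theta_tq_x$ and the partner's predictions, so it lies in $\Delta$. Jensen's inequality then gives~\eqref{eq:dist}.
\end{proof}

\subsection{Proof for Main Theorem}

The bounds on the payments hold because $L_{ij},h_{ij},d_{ij},D\in[0,2]$. The Lipschitz property follows from Lemma~\ref{lem:D}(a).

\paragraph{Part 1.}
Suppose the others follow the permutation profile of $\pi$. If an agent with signal $x$ reports $(\pi y,p)$, her expected local score is a constant minus
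\[
\|p-\pi q_x\|_2^2+\beta\,q_x(y)\,\|p-\pi q_y\|_2^2 .
\]
This vanishes only if $p=\pi q_x=\pi q_y$, that is, only for the report $(\pi x,\pi q_x)$. So the profile is a strict equilibrium. The payments are unchanged when all reports are relabeled by $\pi$. Under truth-telling, all $\E L_{ij}$ are equal and $h_{ij}=d_{ij}=0$, so $\Phi=\Div^*$.

\paragraph{Parts 2 and 3 for $n\in\{3,4\}$.}
By Lemma~\ref{lem:main}, it suffices to rule out a sequence of non-permutation equilibria with $\Phi\to\Div^*$. Suppose there is one.

By Claim~\ref{cl:br}, an equilibrium is described by the matrices $\theta_i$ and one prediction for each agent, signal and label. These parameters range over a compact set, so we may assume that they converge. Expected payments, including those of deviations, are continuous in the parameters. The limit is therefore an equilibrium with $\Phi=\Div^*$. By Lemma~\ref{lem:main}, it is the permutation profile of some $\pi$.

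Against this profile, at signal $x$, every report whose label is not $\pi x$ loses at least a fixed positive amount, by Part 1 and compactness. The expected local scores converge uniformly in the report. So far enough along the sequence, $\theta_i=\pi$ for every $i$.

In such an equilibrium, let $p_i^x$ be the prediction of agent $i$ at signal $x$. Equation~\eqref{eq:br} becomes
\[
\big(1+\beta q_x(x)\big)\,(p_i^x-\pi q_x)=\beta q_x(x)\,(p_{c(i)}^x-\pi q_x).
\]
Taking the $i$ that maximizes $\|p_i^x-\pi q_x\|_2$ shows that $p_i^x=\pi q_x$ for all $i$. The equilibrium is thus a permutation profile, a contradiction.

Hence non-permutation equilibria have $\Phi$ bounded away from $\Div^*$. Let $\gamma$ be a third of the smallest gap, over the finitely many choices of $\Phi$.

\paragraph{More than four agents.}
Let $\bar s_g$ be the uniform mixture of the strategies used in group $g$. Whatever a member of group $g$ plays, her expected payment is that of role $g$ playing the same strategy against $(\bar s_{g'})_{g'\ne g}$ in the four-agent game. This gives Part 1.

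In an equilibrium, all members of group $g$ best-respond to these mixtures. So $\bar s$ is an equilibrium of the four-agent game, and each member earns what role $g$ earns under $\bar s$. Permutation strategies are deterministic, so if $\bar s$ is a permutation profile, then so is the original profile. Parts 2 and 3 follow with the same $\gamma$. \qed

\subsection{Proof for Main Lemma}

For $n=4$, exchanging agents $(1,2)$ with agents $(3,4)$ preserves the mechanism. We may therefore assume that $\Phi$ is the expected payment of agent 3 or agent 4.

\paragraph{The inequality.}
Agents 1 and 2 both have target 3. By Lemma~\ref{lem:D}(a) and~\eqref{eq:dist},
\[
\E\big[D(p_1,p_2)-d_{12}\big]\le\Div(\theta_3)+(6\beta-1)\E d_{12}=\Div(\theta_3)-\tfrac14\E d_{12}.
\]
Let $R=\E\|p_2-\theta_1q_{\sigma_2}\|_2^2$. If $n=3$, then~\eqref{eq:loss} and~\eqref{eq:dist} give
\[
\E[L_{31}-L_{21}-\beta h_{13}]\le-(\beta-\beta^2)\E h_{13}-R .
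\]
If $n=4$ and $\{i,j\}=\{3,4\}$, they give
\[
\E[-L_{i1}+2L_{j1}-L_{21}-\beta h_{34}]\le-(\beta-2\beta^2)\E h_{34}-R .
\]
In both cases the multiples of $\Lambda_1$ cancel. Using~\eqref{eq:sum3} for $n=3$, and the definition of $\nu_i$ for $n=4$, we obtain
\begin{equation}\label{eq:key}
\Phi\le\Div(\theta_3)-\tfrac14\E d_{12}-\tfrac\beta2\E h_{3,c(3)}-R .
\end{equation}
By Corollary~\ref{cor:div}, $\Phi\le\Div^*$.

\paragraph{The case of equality.}
Suppose $\Phi=\Div^*$. Then $\theta_3$ is a permutation $\pi$, and the last three terms of~\eqref{eq:key} vanish. So, almost surely, an agent who reports the same label as her partner also reports the same prediction. By~\eqref{eq:dist}, $p_i=\theta_{t(i)}q_{\sigma_i}$ almost surely for every $i$.

In particular $p_2=\pi q_{\sigma_2}$. Since $R=0$, we get $\theta_1q_x=\pi q_x$ for all $x$. Hence $\Div(\theta_1)=\Div^*$, and $\theta_1$ is a permutation $\rho$. The equations $\rho q_x=\pi q_x$ say that columns $\rho^{-1}a$ and $\pi^{-1}a$ of $Q$ coincide for every $a$. Distinct columns of $Q$ are not proportional, so $\rho=\pi$. Both targets thus use $\pi$, and every agent predicts $\pi q_{\sigma_i}$.

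It remains to consider the labels of agents 2 and 4, whose partners are the targets. Suppose one of them, at signal $x$, reports $\pi y$ with positive probability, where $y\ne x$. With probability $q_x(y)>0$, her partner has signal $y$ and reports $(\pi y,\pi q_y)$. The labels then agree and the predictions differ, a contradiction. So all agents follow the permutation profile of $\pi$. \qed

\section{Asymmetric Priors}

Now let three agents have signal sets $\Sigma_1,\Sigma_2,\Sigma_3$, each of size between $2$ and $m$. Let $q_{j|i}(\cdot|x)$ be the distribution of $\sigma_j$ given $\sigma_i=x$. Call a prior \emph{admissible} if it has full support and, for all $i\ne j$, the map $x\mapsto q_{j|i}(\cdot|x)$ is injective.

Agent $i$ reports a label $a_i$ and a prediction $p_{ij}$ for each other agent $j$. Truth-telling means $a_i=\sigma_i$ and $p_{ij}=q_{j|i}(\cdot|\sigma_i)$. In a \emph{relabeling profile}, $a_i=\pi_i\sigma_i$ and $p_{ij}=\pi_jq_{j|i}(\cdot|\sigma_i)$ for permutations $\pi_1,\pi_2,\pi_3$. Such a profile is truth-telling for another admissible prior, so separate permutations must now be allowed.

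Define
\[
v=p_{12}(a_2)\,p_{23}(a_3)\,p_{31}(a_1)-p_{13}(a_3)\,p_{32}(a_2)\,p_{21}(a_1).
\]
Under truth-telling $v=0$, because both products equal the product of the three pair probabilities divided by the product of the three marginal probabilities. This is a form of Kolmogorov's cycle criterion~\cite{Kelly}. Ratios of conditional predictions are used for a different purpose in~\cite{PSM}.

\paragraph{Triangle Mechanism.}
Let $L_{ij}=\|p_{ij}-e_{a_j}\|_2^2$ and $\beta=1/8$. For $\{i,j,k\}=\{1,2,3\}$, pay
\[
\nu_i=m\,(L_{jk}+L_{kj}-L_{ij}-L_{ik})+
\begin{cases}
-\beta v^2,& i=1,2,\\
D(p_{13},p_{23})-|v|,& i=3.
\end{cases}
\]
The payments sum to $D(p_{13},p_{23})-|v|-2\beta v^2$.

\begin{theorem}\label{thm:het}
For every admissible prior, the relabeling profiles are strict equilibria of the Triangle Mechanism and have equal agent welfare. Every other equilibrium has strictly lower agent welfare.
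\end{theorem}

\begin{proof}
Call $p_{ij}$ \emph{exact} if it equals $\theta_jq_{j|i}(\cdot|\sigma_i)$.

\emph{Strictness.} Suppose agents 2 and 3 are truthful and agent 1 has signal $x$. Truth-telling minimizes her quadratic losses and makes $v=0$. So any best report has exact predictions and has $v=0$ for all signals $y,z$ of the others. Let $a$ be its label. The truthful report at signal $a$ also has $v=0$. Dividing the two identities gives
\[
\frac{q_{2|1}(y|x)}{q_{2|1}(y|a)}=\frac{q_{3|1}(z|x)}{q_{3|1}(z|a)}\qquad\text{for all }y,z .
\]
Both sides are therefore constant, hence equal to $1$, so $a=x$. The same argument applies to the other agents and to relabeling profiles. The welfare of a relabeling profile is $F(\pi_3)=F(\mathrm{id})$, where
\[
F(\theta)=\E\,D\big(\theta q_{3|1}(\cdot|\sigma_1),\,\theta q_{3|2}(\cdot|\sigma_2)\big).
\]

\emph{The inequality.} Consider an equilibrium. Let $p$ be one of the predictions of an agent $i\in\{1,2\}$, and let $\bar p$ be its exact value. Moving $p$ toward $\bar p$ changes $v$ at a rate of at most $\|p-\bar p\|_2$. Optimality therefore gives
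\[
2m\|p-\bar p\|_2^2\le2\beta\,\|p-\bar p\|_2\;\E\big[\,|v|\mid\sigma_i,r_i\big].
\]
It follows that $\E\|p-\bar p\|_1\le\beta\,\E|v|$. By Lemma~\ref{lem:D}(a), the welfare is at most $F(\theta_3)-\frac14\E|v|$.

By Lemma~\ref{lem:D}(b), $F(\theta_3)\le F(\mathrm{id})$. This is strict unless $\theta_3$ is a permutation. Indeed, for $z\ne z'$, admissibility makes $q_{3|1}(z|x)/q_{3|1}(z'|x)$ non-constant in $x$. So for some $x,y$ it differs from $q_{3|2}(z|y)/q_{3|2}(z'|y)$.

\emph{The case of equality.} Suppose the welfare is $F(\mathrm{id})$. Then $\theta_3$ is a permutation, $v=0$ almost surely, and the predictions of agents 1 and 2 are exact. These two agents thus use finitely many reports, and their predictions are positive precisely on the labels in use. By full support, almost every report of agent 3 is a best response that has $v=0$ against every pair of reports they use. Call such a report \emph{typical}.

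For a typical report and used labels $a_1,a_2$, the identity $v=0$ shows that $p_{31}(a_1)=0$ if and only if $p_{32}(a_2)=0$. So $p_{31}$ and $p_{32}$ are either both positive on all used labels or both zero on all of them. In the second case, each has support disjoint from its exact value, and so lies at squared distance at least $2/m$ from it. Switching to exact predictions would then gain at least $4$ and cost at most $1$. Hence both are positive on all used labels.

Suppose agent 1 uses the label $a_1$ at both signals $x$ and $x'$. Fix a used report of agent 2, and fix a typical report for each label $a_3$. For both of agent 1's reports,
\[
p_{13}(a_3)=p_{12}(a_2)\cdot\frac{p_{23}(a_3)\,p_{31}(a_1)}{p_{32}(a_2)\,p_{21}(a_1)}\qquad\text{for all }a_3,
\]
and the fraction is the same for both. Her two predictions $p_{13}$ are therefore proportional, hence equal. Since they are exact and $\theta_3$ is a permutation, $x=x'$. So $\theta_1$ is a permutation, and likewise $\theta_2$.

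Agents 1 and 2 now follow the relabeling profile of $(\theta_1,\theta_2,\theta_3)$. By strictness, so does agent 3.
\end{proof}

\begin{remark}
With two agents and asymmetric priors, even strict truthfulness is impossible in this format. Fix signals $x\ne x'$ of agent 1. Multiply the probability of each pair $(\cdot,y)$ by $q_{2|1}(y|x)/q_{2|1}(y|x')$ and renormalize. The new prior is admissible and leaves agent 2's posteriors unchanged, while $x'$ acquires the old posterior of $x$. Agent 1 faces the same distribution of reports in the two situations, but would need different unique best responses.
\end{remark}

\section{Conclusion}

One signal and one prediction from each of three agents suffice to make truth-telling the best-paid equilibrium, up to a common relabeling. Two agents do not suffice for SNI priors.

Three questions remain. We do not know whether the per-agent guarantee of Theorem~\ref{thm:main}(3) can be achieved for $n=3$. Theorem~\ref{thm:two}(2) leaves open $m\le3$. Finally, our gap $\gamma$ comes from compactness, and an explicit bound would be useful.

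\begin{thebibliography}{99}
\bibitem{Aznag} A.~Aznag, R.~Bowers, R.~Cummings, J.~Hartline, M.~vonAllmen, and B.~Waggoner. Sample complexity of peer prediction. arXiv:2608.16838, 2026.
\bibitem{DG} A.~Dasgupta and A.~Ghosh. Crowdsourced judgement elicitation with endogenous proficiency. In \emph{WWW}, 2013.
\bibitem{Jackson} M.~O. Jackson. Implementation in undominated strategies: A look at bounded mechanisms. \emph{Review of Economic Studies}, 59, 1992.
\bibitem{Kelly} F.~P. Kelly. \emph{Reversibility and Stochastic Networks}. Wiley, 1979.
\bibitem{KS} Y.~Kong and G.~Schoenebeck. Equilibrium selection in information elicitation without verification via information monotonicity. arXiv:1603.07751, 2016. Conference version in \emph{ITCS}, 2018.
\bibitem{KS19} Y.~Kong and G.~Schoenebeck. An information theoretic framework for designing information elicitation mechanisms that reward truth-telling. \emph{ACM Transactions on Economics and Computation}, 7(1), 2019.
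\bibitem{Maskin} E.~Maskin. Nash equilibrium and welfare optimality. \emph{Review of Economic Studies}, 66, 1999.
\bibitem{MRZ} N.~Miller, P.~Resnick, and R.~Zeckhauser. Eliciting informative feedback: The peer-prediction method. \emph{Management Science}, 51(9), 2005.
\bibitem{Prelec} D.~Prelec. A Bayesian truth serum for subjective data. \emph{Science}, 306, 2004.
\bibitem{Bilateral} D.~Prelec. Bilateral Bayesian truth serum: The $n\times m$ signals case. SSRN working paper, 2021.
\bibitem{PSM} D.~Prelec, H.~S. Seung, and J.~McCoy. A solution to the single-question crowd wisdom problem. \emph{Nature}, 541, 2017.
\bibitem{RF} G.~Radanovic and B.~Faltings. Incentives for truthful information elicitation of continuous signals. In \emph{AAAI}, 2014.
\bibitem{SY} G.~Schoenebeck and F.-Y. Yu. Two strongly truthful mechanisms for three heterogeneous agents answering one question. \emph{ACM Transactions on Economics and Computation}, 10(4), 2022.
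\bibitem{SAFP} V.~Shnayder, A.~Agarwal, R.~Frongillo, and D.~C. Parkes. Informed truthfulness in multi-task peer prediction. In \emph{EC}, 2016.
\bibitem{Topsoe} F.~Tops{\o}e. Some inequalities for information divergence and related measures of discrimination. \emph{IEEE Transactions on Information Theory}, 46(4), 2000.
\bibitem{WP} J.~Witkowski and D.~C. Parkes. A robust Bayesian truth serum for small populations. In \emph{AAAI}, 2012.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:two}, Part 2}

Suppose a continuous mechanism meets the weaker requirement stated in Part 2.

Let $\mathcal C$ be the set of nonzero finite sums $\sum_\ell\omega_\ell\omega_\ell^\top$ with $\omega_\ell\in\mathbb R_{\ge0}^\Sigma$. After normalization, each is the pair matrix of conditionally i.i.d.\ signals. Call $Q\in\mathcal C$ \emph{regular} if it is positive definite with positive entries. A regular $Q$ gives a SNIFE prior.

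For $Q\in\mathcal C$, define $q(x)$ and $q_x$ as before, without normalizing $Q$. Omitting zero rows, put
\[
V(Q)=\sum_{x,y}Q(x,y)\,(\nu_1+\nu_2)\big((x,q_x),(y,q_y)\big).
\]
The payments are continuous and bounded, so $V$ is continuous. It is also homogeneous of degree one.

Let $J$ be the all-ones matrix and $I$ the identity. The matrix $Q+\epsilon(J+I)$ is regular for $\epsilon>0$. Letting $\epsilon\to0$ gives:
\begin{quote}
($*$) For $Q\in\mathcal C$ and $q(x)>0$, the report $(x,q_x)$ is a best response, for either agent, to a peer who reports $(y,q_y)$ with $y\sim q_x$.
\end{quote}

\paragraph{Step 1: Invariance.}
Let $Z\subset\Sigma$ with $|Z|\le2$, and let $Q=\mu\mu^\top+\sum_{z\in Z}\delta_ze_ze_z^\top$ with $\mu\in\Delta$ and $\delta_z\ge0$. We claim that $V(Q)$ depends only on the list of pairs $(\mu_z,\delta_z)_{z\in Z}$. That is, we may rename the elements of $Z$ and redistribute the mass of $\mu$ outside $Z$.

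Let $\tilde Q$ be a second such matrix, with vector $\tilde\mu$ and set $\tilde Z$. By continuity we may assume that $\mu$ and $\tilde\mu$ are positive. Let $\theta$ send each $z\in Z$ to its counterpart in $\tilde Z$. Let it send every $x\notin Z$ to a label drawn from $\tilde\mu$ conditioned on $\Sigma\setminus\tilde Z$. Then $\theta Q\theta^\top=\tilde Q$. Since $m\ge4$, two columns of $\theta$ coincide, so $\theta$ is not a permutation.

The matrix $Q_\epsilon=Q+\epsilon\,\diag(\mu)$ is regular. Under it, each $x\notin Z$ has posterior proportional to $\mu+\epsilon e_x$, and the image of this posterior under $\theta$ does not depend on $x$. So signals that share a label $a$ have the same belief about the peer's label. That belief must be the normalized row $q'_a$ of $Q'=\theta Q_\epsilon\theta^\top\in\mathcal C$.

By ($*$) for $Q'$, it is a symmetric equilibrium under $Q_\epsilon$ to draw $a$ using $\theta$ and report $(a,q'_a)$. Hence $V(Q')<V(Q_\epsilon)$. Letting $\epsilon\to0$ gives $V(\tilde Q)\le V(Q)$. Exchanging the two matrices proves the claim.

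Taking $Z=\emptyset$ shows that $V(\mu\mu^\top)$ is constant on $\Delta$. Subtract this constant from $\nu_1$, so that it is $0$. By ($*$), reporting $(a,\mu)$ with $a\sim\mu$, regardless of one's signal, is a symmetric equilibrium under every prior. It has welfare $0$, so
\begin{equation}\label{eq:pos}
V(Q)>0\quad\text{for every regular }Q .
\end{equation}

\paragraph{Step 2: Separation into rows.}
Fix four signals $1,2,3,\star$, and let $\Delta_0$ be the set of distributions on $\{1,2,3\}$. Consider $Q=\mu\mu^\top+\diag(\delta)$, where $\mu\in\Delta_0$ and both $\mu$ and $\delta$ have support exactly $\{1,2,3\}$. Let $u(r,r')$ be the payment to one fixed agent when she reports $r$ and her peer reports $r'$.

Given $p\in\Delta_0$, apply ($*$) to signal $\star$ and the matrix
\[
\mu\mu^\top+\sum_{y=1}^3\delta_y\Big(e_y+\tfrac{\epsilon p(y)}{\delta_y}e_\star\Big)\Big(e_y+\tfrac{\epsilon p(y)}{\delta_y}e_\star\Big)^{\!\top}.
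\]
As $\epsilon\to0$, the posterior of $\star$ tends to $p$, and the other posteriors tend to $q_1,q_2,q_3$. So $(\star,p)$ is a best response to a peer who reports $(y,q_y)$ with $y\sim p$. In particular, $S_Q(y,p)=u((\star,p),(y,q_y))$ is a continuous proper scoring rule on $\Delta_0$.

Suppose two continuous proper scoring rules $S,S'$ agree at all outcomes except $z$. We show that $k(p)=S(z,p)-S'(z,p)$ is constant. For $G(p)=\langle p,S(\cdot,p)\rangle$, properness gives
\[
\langle p'-p,S(\cdot,p)\rangle\le G(p')-G(p)\le\langle p'-p,S(\cdot,p')\rangle .
\]
So $G(p')-G(p)=\langle p'-p,S(\cdot,p)\rangle+o(\|p'-p\|)$. Subtracting the same relation for $S'$ gives $p'(z)(k(p')-k(p))=o(\|p'-p\|)$. Thus $k$ has zero derivative in the interior of $\Delta_0$, and is constant.

Increasing $\delta_z$ changes only the posterior $q_z$, and $q_z\to e_z$ as $\delta_z\to\infty$. Hence $u((\star,p),(z,q_z))-u((\star,p),(z,e_z))$ does not depend on $p$. Every interior point of $\Delta_0$ arises as $q_z$ for some $\mu$ and $\delta$. So there are continuous functions $S_0$ and $C$, independent of $Q$, with
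\[
u((\star,p),(z,p'))=S_0(z,p)+C(z,p')\qquad(p,p'\in\Delta_0).
\]

At signal $x$, both $(x,q_x)$ and $(\star,q_x)$ are best responses, so they earn the same. The agent's truthful payment is therefore
\[
\sum_{x,y}Q(x,y)\big[S_0(y,q_x)+C(y,q_y)\big]=\sum_xq(x)\big[\langle q_x,S_0(\cdot,q_x)\rangle+C(x,q_x)\big].
\]
Add the two agents' payments. We obtain continuous functions $f_1,f_2,f_3$ on $\mathbb R^3_{\ge0}$, homogeneous of degree one, such that
\begin{equation}\label{eq:rows}
V\big(\mu\mu^\top+\diag(\delta)\big)=\sum_{x=1}^3f_x(\mu_x\mu+\delta_xe_x).
\end{equation}
By continuity, this holds for all $\mu\in\Delta_0$ and $\delta\in\mathbb R^3_{\ge0}$.

\paragraph{Step 3: The expression~\eqref{eq:rows} vanishes.}
Taking $\delta=0$ gives
\begin{equation}\label{eq:zero}
\sum_x\mu_xf_x(\mu)=0\qquad(\mu\in\Delta_0).
\end{equation}
Taking $\delta=\lambda\mu_xe_x$ then gives $V=\mu_x[f_x(\mu+\lambda e_x)-f_x(\mu)]$. By Step 1, the bracket is a function of $(\mu_x,\lambda)$ alone, and it is the same function for each $x$. By continuity this also holds at $\mu_x=0$. Using that case and homogeneity,
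\[
f_x(\mu)=f_x(\mu-\mu_xe_x)+\phi(\mu_x)\qquad(\mu\in\Delta_0)
\]
for a single continuous $\phi$ on $[0,1]$ with $\phi(0)=0$.

Put $\mu=(1-\epsilon,\epsilon t,\epsilon(1-t))$ in~\eqref{eq:zero} and divide by $\epsilon$:
\[
\frac{(1-\epsilon)\phi(1-\epsilon)}{\epsilon}+(1-\epsilon)f_1(0,t,1-t)+tf_2(\mu)+(1-t)f_3(\mu)=0 .
\]
The first term does not depend on $t$, and $\mu\to e_1$ as $\epsilon\to0$. So $f_1(0,t,1-t)$ is affine in $t$. The same argument applies to $f_2$ and $f_3$. Hence $f_x(\mu-\mu_xe_x)=\sum_{y\ne x}c_{xy}\mu_y$ for some constants $c_{xy}$.

Evaluating~\eqref{eq:zero} at $(e_x+e_y)/2$ shows that $c_{xy}+c_{yx}$ has the same value $2c$ for all pairs. Now~\eqref{eq:zero} reads
\[
A(\mu_1)+A(\mu_2)+A(\mu_3)=0,\qquad A(s)=s\phi(s)+cs(1-s).
\]
We have $A(0)=0$. Comparing $(s,t,1-s-t)$ with $(s+t,0,1-s-t)$ shows that $A$ is additive. It is also continuous, and $\mu=e_1$ gives $A(1)=0$. So $A\equiv0$, and $\phi(s)=-c(1-s)$ for $s>0$. Continuity at $0$ forces $c=0$ and $\phi\equiv0$.

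Thus $f_x$ does not depend on its $x$-th coordinate. So~\eqref{eq:rows} does not depend on $\delta$, and it equals $0$.

\paragraph{Step 4: Contradiction.}
For $Z\subseteq\Sigma$, let $Q_Z=J+\sum_{z\in Z}e_ze_z^\top$. If $|Z|\le2$, Step 1 lets us move $Z$ into $\{1,2\}$ and put all remaining mass on signal $3$. By Step 3, $V(Q_Z)=0$.

The $(x,y)$ term of $V(Q_Z)$ depends only on $Z\cap\{x,y\}$. So $V(Q_Z)$ is a multilinear polynomial of degree at most two in the indicator vector of $Z$. It vanishes whenever $|Z|\le2$, so it vanishes identically. But $Q_\Sigma=J+I$ is regular, which contradicts~\eqref{eq:pos}. \qed

\subsection{Proof of Theorem~\ref{thm:two}, Part 3}

Under the ensemble assumption, for every $w\in\mathbb R^\Sigma$ and every $n\ge3$,
\[
0\le\E\Big(\sum_{i\le n}w(\sigma_i)\Big)^2=n\sum_xq(x)w(x)^2+n(n-1)\,w^\top Qw .
\]
So $Q$ is positive semidefinite. A singular $2\times2$ principal submatrix would then make two rows of $Q$ proportional. Hence
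\begin{equation}\label{eq:minor}
Q(x,y)^2<Q(x,x)\,Q(y,y)\qquad(x\ne y).
\end{equation}

Fix a dense sequence of distinct points $p^1,p^2,\dots$ in $\Delta$. Set $\chi(p^k)=1+1/k$, and $\chi=2$ elsewhere. An agent who reports $(a,p)$ against $(b,p')$ is paid $-\|p-e_b\|_2^2-\chi(p)\,\xi$, where
\[
\xi=\one[\min_zp(z)=0]+\one[a=b]\,\|p-p'\|_2^2+\one\big[a\ne b,\ p(a)p'(b)\le p(b)p'(a)\big].
\]
By~\eqref{eq:minor}, $\xi=0$ in every permutation profile. As in Theorem~\ref{thm:main}(1), these profiles are strict equilibria and pay equally.

Now take any equilibrium. Fix an agent, a signal and a label, and let $\bar\xi(p)$ be her conditional expectation of $\xi$. By Fatou's lemma, $\bar\xi$ is upper semicontinuous. If $\bar\xi(p)>0$, then a nearby point with $\chi$ close to $1$ does strictly better than $p$. So every best response has $\bar\xi=0$.

The set $\{\bar\xi=0\}$ is convex, and the quadratic loss is strictly convex. So there is at most one best response for each signal and label, and both strategies have finite support. It follows that $\bar\xi(\tilde p)=O(\|\tilde p-p\|^2)$ near a best response $p$. Then $p$ must equal the agent's belief about her peer's label, since otherwise moving toward that belief gives a first-order gain. These beliefs have no zero entries, so both agents use every label.

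Every used report of one agent meets every used report of the other with positive probability. So there are vectors $P_a$ such that every used report has the form $(a,P_a)$, and
\[
P_a(a)P_b(b)>P_a(b)P_b(a)\qquad(a\ne b).
\]
In particular, the $P_a$ are distinct. For each agent, the signal determines the prediction and hence the label. All labels are used, so both signal strategies are permutations.

Rename the labels so that $\theta_1$ is the identity, and let $\rho=\theta_2^{-1}$. The labels have joint law $M(a,b)=Q(a,\rho b)$, and
\[
P_a(b)=\frac{M(a,b)}{q(a)}=\frac{M(b,a)}{q(\rho a)} .
\]
Taking $b=a$ shows that $q(a)=q(\rho a)$, so $M$ is symmetric. Thus $M(a,a)M(b,b)>M(b,a)^2$ for $a\ne b$. If $\rho a\ne a$, the choice $b=\rho a$ gives
\[
Q(a,\rho a)\,Q(\rho a,\rho^2a)>Q(\rho a,\rho a)^2 .
\]
If $\rho$ moves any point, multiplying over all moved points gives $\prod Q(a,\rho a)^2>\prod Q(a,a)^2$. This contradicts~\eqref{eq:minor}. So $\theta_1=\theta_2$, and the equilibrium is a permutation profile. \qed

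\end{document}
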